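\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{setspace}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{axiom}{Axiom}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\renewcommand{\emptyset}{\varnothing}

\title{Consumption Dependent Random Utility without Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{turansick2024cdrum} characterizes consumption dependent random utility by two axioms, complete monotonicity and marginality. We give a short, self-contained proof of this theorem for any finite number of periods. We write down a representation and verify it by examining a first discrepancy between the model and the data. The discrepancy is a multiple of a probability vector and sums to zero, so it vanishes. The proof needs no conservation identity, flow decomposition, or static representation theorem. Its one period case proves Falmagne's theorem.
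\end{abstract}

\onehalfspacing

\section{Introduction}

Tastes differ across people, and they change with what people consume. The consumption dependent random utility model (CDRUM) of \citet{turansick2024cdrum} accommodates both facts. In each period an agent maximizes a random preference whose distribution may depend on her earlier choices and preferences. Turansick's main theorem identifies the empirical content of this model. The M\"obius inverse of the joint choice probabilities must be non-negative (complete monotonicity), and earlier choices must not respond to later menus (marginality). Nothing else is required.

The substance of the theorem is sufficiency. The original proof extends the network argument that \citet{fiorini2004short} gave for the static theorem of \citet{falmagne1978}. It attaches a graph to every history and imports two results to show that the M\"obius inverse is conserved at the nodes. An algorithm then decomposes each flow into paths. Finally, the decompositions are assembled into transition functions and checked, with separate calculations for histories of positive and zero weight.

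In this paper we replace these steps with one comparison. We build each preference from the top down, drawing the next alternative with probability proportional to the M\"obius inverse of the data. This way of drawing preferences goes back to Falmagne, and our contribution is the argument that it fits the data. By construction, the model gets the \emph{proportions} of the M\"obius inverse right at every menu, so it can err only in \emph{scale}. But at the first place where an error occurs, an error of scale would give the model and the data different total choice probabilities. Marginality says that these totals are equal.

The proof treats all periods together, needs no separate verification for null histories, and relies on no outside result. One further paragraph yields Turansick's characterization of the state independent model.

Section \ref{sec:model} sets out the model, and Section \ref{sec:axioms} states the theorems and explains the argument. Section \ref{sec:conc} concludes with a comparison to earlier work. The appendix contains the complete proofs.

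\section{Model}\label{sec:model}

\subsection{Primitives}

Fix a nonempty finite set $X$ of alternatives and a number of periods $T\geq 1$. A menu is a nonempty subset of $X$. A preference is a linear order on $X$, and $\mathcal{L}(X)$ is the set of preferences. Write $W(x,\succ)=\{x\}\cup\{y : x\succ y\}$ for the lower contour set of $x$. For $x\in A$, let
\[
N(x,A)=\{\succ\ :\ W(x,\succ)\supseteq A\},\qquad I(x,A)=\{\succ\ :\ W(x,\succ)=A\}.
\]
Thus $N(x,A)$ consists of the preferences that choose $x$ from $A$.

A \textbf{history} of length $\tau\in\{0,\dots,T\}$ is a list $h=(x_1,A_1,\dots,x_\tau,A_\tau)$ with $x_s\in A_s\subseteq X$ for each $s$. The empty history is $\emptyset$, and $(h,x,A)$ is $h$ followed by the choice of $x$ from $A$. We call $h'$ an \textbf{enlargement} of $h$, written $h'\sqsupseteq h$, if it has the same length, the same choices, and menus $A'_s\supseteq A_s$. We abbreviate $\mathbf{x}^\tau=(x_1,\dots,x_\tau)$ and ${\succ^\tau}=(\succ_1,\dots,\succ_\tau)$.

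\subsection{Data Generating Process}

\begin{definition}
A \textbf{random joint choice rule} assigns a number $p(h)\geq0$ to each history of length $T$ so that, for each sequence of menus, these numbers sum to one over the choices.
\end{definition}

We extend $p$ to shorter histories by the backward recursion
\begin{equation}\label{eq:short}
p(h)=\sum_{x\in X}p(h,x,X).
\end{equation}
In particular, $p(\emptyset)=1$.

A \textbf{model} is a list of transition functions $t^\tau:X^\tau\times\mathcal{L}(X)^\tau\to\Delta(\mathcal{L}(X))$ for $\tau=0,\dots,T-1$. Here $t^0$ is just the distribution of the first preference, and $t^\tau_{\succ}(\mathbf{x}^\tau,\succ^\tau)$ is the probability of preference $\succ$ in period $\tau+1$ given past choices and preferences. The model assigns to a history $h$ of length $\tau$ the probability
\begin{equation}\label{eq:phat}
\hat p(h)=\sum_{\succ_1\in N(x_1,A_1)}\cdots\sum_{\succ_\tau\in N(x_\tau,A_\tau)}\ \prod_{s=1}^{\tau}t^{s-1}_{\succ_s}(\mathbf{x}^{s-1},\succ^{s-1}),
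\end{equation}
with $\hat p(\emptyset)=1$.

\begin{definition}
A model is a \textbf{CDRUM representation} of $p$ if $\hat p(h)=p(h)$ for every history of length $T$. It is \textbf{state independent} if each $t^\tau(\mathbf{x}^\tau,\succ^\tau)$ depends only on $\mathbf{x}^\tau$.
\end{definition}

\section{Characterization and Axiomatics}\label{sec:axioms}

\subsection{Consumption and State Dependence}

The \textbf{M\"obius inverse} of $p$ is the function $q$ on histories that satisfies
\begin{equation}\label{eq:mobius}
p(h)=\sum_{h'\sqsupseteq h}q(h')\qquad\text{for all }h.
\end{equation}
For each sequence of choices, these equations can be solved one at a time, from the largest menus down. Hence $q$ exists and is unique.

\begin{axiom}[Complete Monotonicity]
Every history $h$ of length $T$ has $q(h)\geq0$.
\end{axiom}

\begin{axiom}[Marginality]
For every history $h$ of length less than $T$ and every menu $A$,
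\[
\sum_{x\in A}p(h,x,A)=p(h).
\]
\end{axiom}

In view of Equation \ref{eq:short}, marginality says that the sum on the left does not depend on $A$, which is Turansick's formulation. At $h=\emptyset$ it holds for every random joint choice rule, since both sides equal one.

\begin{theorem}[\citealp{turansick2024cdrum}, Theorems 2 and 9]\label{thm:main}
For every $T\geq1$, complete monotonicity and marginality are together necessary and sufficient for a random joint choice rule to have a CDRUM representation.
\end{theorem}

The idea of the proof is already visible in one period.

\begin{example}[Falmagne's Theorem]\label{ex:static}
Let $T=1$ and $q\geq0$. Rank the alternatives from best to worst as follows. When the unranked set is $A$, draw the next alternative from a distribution $\pi(\cdot\mid A)$ of which $q(\cdot,A)$ is a multiple. The resulting choice rule $\hat p$ has M\"obius inverse
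\[
\hat q(x,A)=\Pr[I(x,A)]=\Pr[\text{the unranked set is $A$ at some stage}]\cdot\pi(x\mid A).
\]
So $q(\cdot,A)-\hat q(\cdot,A)$ is a multiple of $\pi(\cdot\mid A)$. If $q$ and $\hat q$ agree at all proper supersets of $A$, this difference equals $p(\cdot,A)-\hat p(\cdot,A)$. It therefore sums to zero, and the multiple is zero. By downward induction on $A$, we get $q=\hat q$ and hence $p=\hat p$.
\end{example}

We never calculate the probability that the unranked set reaches $A$. This is why we need no identity relating the values of $q$ at neighboring menus. With several periods the argument is the same, and marginality supplies the fact that the difference sums to zero.

\subsection{State Independence}

One more axiom removes the dependence on past preferences.

\begin{axiom}[Choice Set Independence]
Let $h$ and $g$ be histories of length less than $T$ with the same sequence of choices, and suppose $p(h),p(g)>0$. Then $p(h,y,B)/p(h)=p(g,y,B)/p(g)$ whenever $y\in B\subseteq X$.
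\end{axiom}

\begin{theorem}[\citealp{turansick2024cdrum}, Theorems 4 and 11]\label{thm:si}
The three axioms are together necessary and sufficient for a random joint choice rule to have a state independent CDRUM representation.
\end{theorem}

No new construction is needed. Under the third axiom, the drawing probabilities used for Theorem \ref{thm:main} can be taken to depend on the past only through past choices.

\section{Conclusion}\label{sec:conc}

The two axioms have separate jobs in our proof. Complete monotonicity lets us use the M\"obius inverse as drawing weights, which fixes the proportions at each menu. Marginality fixes the scale. The model's own probabilities add up correctly for any drawing weights, and comparing them with the data does the work previously done by flows.

\subsection{Related Literature}

The closest work is \citet{turansick2024cdrum}, to whom the model, the axioms, and both theorems are due. From that paper we also take the necessity argument, the passage of non-negativity to shorter histories, and the device of conditioning transitions on the lower contour sets of past choices. Its sufficiency proof rests on the conservation identity
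\begin{equation}\label{eq:flow}
\sum_{x\in A}q(h,x,A)=\sum_{z\notin A}q(h,z,A\cup\{z\}),\qquad \emptyset\neq A\subsetneq X,
\end{equation}
which it takes from \citet{falmagne1978} for the empty history and from \citet{chambers2024} otherwise. \citet{li2022} proves a version of this identity and uses conditional Block--Marschak sums to build dynamic representations without consumption dependence. We neither prove nor use Equation \ref{eq:flow}, since we apply marginality exactly as it is stated.

The static inequalities come from \citet{block1960}. \citet{falmagne1978} and \citet{barbera1986} prove their sufficiency by a recursive construction, justified through the static form of Equation \ref{eq:flow}. Our top-down drawing is in substance that construction. \citet{suleymanov2024} shows that a construction of this kind produces a branching-independent representation. \citet{monderer1992} instead derives Falmagne's theorem from the characterization of random order values in \citet{weber1988}, and \citet{fiorini2004short} derives it from the description of the vertices of a flow polytope. See \citet{doignon2022} for an account of these approaches.

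One could shorten Turansick's proof by invoking Falmagne's theorem once for each history, but this leaves the main work inside the static theorem. Fiorini's short proof of that theorem needs both conservation and a theorem on network flows. The top-down construction avoids the latter, and our verification avoids the former as well. To our knowledge, this verification (Step 3 below) is new even for $T=1$.

\appendix

\section{Proofs from Section \ref{sec:axioms}}

Given a model, define $\hat q(h)\geq 0$ by the right side of Equation \ref{eq:phat} with each $N(x_s,A_s)$ replaced by $I(x_s,A_s)$. In particular, $\hat q(\emptyset)=1$.

\begin{lemma}\label{lem:model}
Every model satisfies the following.
\begin{enumerate}
\item[(a)] $\sum_{x\in A}\hat p(h,x,A)=\hat p(h)$ for each history $h$ of length less than $T$ and each menu $A$.
\item[(b)] $\hat p(h)=\sum_{h'\sqsupseteq h}\hat q(h')$ for each history $h$.
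\end{enumerate}
\end{lemma}

\begin{proof}
(a) The sets $N(x,A)$, $x\in A$, partition $\mathcal{L}(X)$. The last factor in the formula for $\hat p(h,x,A)$ does not depend on $x$, so it sums to one.

(b) The sets $I(x_s,B)$, $B\supseteq A_s$, partition $N(x_s,A_s)$, and the product in Equation \ref{eq:phat} does not depend on the menus.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
We first show necessity. Suppose $p=\hat p$ on histories of length $T$. By Equation \ref{eq:short} and Lemma \ref{lem:model}(a) with $A=X$, they agree on all histories. Marginality is then Lemma \ref{lem:model}(a). Lemma \ref{lem:model}(b) and uniqueness of the M\"obius inverse give $q=\hat q\geq0$.

For sufficiency, suppose $p$ satisfies both axioms.

\medskip
\noindent\textbf{Step 1: The weights.} Let $h$ have length less than $T$. Since $X$ has no proper superset, Equations \ref{eq:short} and \ref{eq:mobius} give
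\[
p(h)=\sum_{h'\sqsupseteq h}\ \sum_{x\in X}q(h',x,X).
\]
By uniqueness, $q(h)=\sum_{x\in X}q(h,x,X)$. Complete monotonicity therefore implies $q\geq0$ at every length. So for each menu $A$ we can choose a probability distribution $\pi(\cdot\mid h,A)$ on $A$ such that
\begin{equation}\label{eq:pi}
q(h,\cdot,A)\ \text{ is a scalar multiple of }\ \pi(\cdot\mid h,A).
\end{equation}
Indeed, normalize $q(h,\cdot,A)$ if it is nonzero, and otherwise take any distribution.

\medskip
\noindent\textbf{Step 2: The model.} Let $\nu_h$ be the distribution of the preference obtained by ranking $X$ from best to worst, drawing the next alternative from $\pi(\cdot\mid h,A)$ when the unranked set is $A$. This preference lies in $I(x,A)$ exactly when the unranked set equals $A$ at some stage and $x$ is drawn at that stage. Writing $r(h,A)$ for the probability of the first event, we have $\nu_h(I(x,A))=r(h,A)\,\pi(x\mid h,A)$.

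For $\tau=0,\dots,T-1$, define
\[
t^\tau(\mathbf{x}^\tau,\succ^\tau)=\nu_h,\qquad\text{where }h=\big(x_1,W(x_1,\succ_1),\dots,x_\tau,W(x_\tau,\succ_\tau)\big).
\]
Now take any history $h=(x_1,A_1,\dots,x_\tau,A_\tau)$ with $\tau<T$. Every term in the sum defining $\hat q(h,x,A)$ has $W(x_s,\succ_s)=A_s$ for all $s\leq\tau$, so its last factor is $\nu_h(\succ_{\tau+1})$. Hence
\begin{equation}\label{eq:qhat}
\hat q(h,x,A)=\hat q(h)\,r(h,A)\,\pi(x\mid h,A).
\end{equation}

\medskip
\noindent\textbf{Step 3: The comparison.} Suppose $q\neq\hat q$. Among the shortest histories at which they differ, take one whose total menu size $\sum_s|A_s|$ is largest. It is not empty, since $q(\emptyset)=\hat q(\emptyset)=1$, so write it as $(h,x,A)$.

By this choice, $q$ and $\hat q$ agree at every enlargement of $h$. For each $y\in A$, they also agree at every enlargement of $(h,y,A)$ other than $(h,y,A)$ itself. Equation \ref{eq:mobius} and Lemma \ref{lem:model}(b) then give $p(h)=\hat p(h)$ and the first equality in
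\[
p(h,y,A)-\hat p(h,y,A)=q(h,y,A)-\hat q(h,y,A)=c\,\pi(y\mid h,A)\qquad\text{for all }y\in A.
\]
The second equality holds for some constant $c$, independent of $y$, by Equations \ref{eq:pi} and \ref{eq:qhat}. Summing over $y\in A$, and using marginality and Lemma \ref{lem:model}(a), we obtain
\[
c=p(h)-\hat p(h)=0.
\]
Thus $q(h,x,A)=\hat q(h,x,A)$, a contradiction. So $q=\hat q$, and summing over enlargements gives $p=\hat p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:si}}

\begin{proof}
A state independent representation gives $p(h,y,B)=p(h)\sum_{\succ\in N(y,B)}t^\tau_\succ(\mathbf{x}^\tau)$, which implies choice set independence. The other two axioms follow from Theorem \ref{thm:main}.

Conversely, assume the three axioms and fix $\mathbf{x}^\tau$ with $1\leq\tau<T$. The histories with these choices are the enlargements of $g=(x_1,\{x_1\},\dots,x_\tau,\{x_\tau\})$, and repeated use of marginality gives $p(g)=1$. Put $w(y,B)=\sum_{h\sqsupseteq g}q(h,y,B)$, which is non-negative by Step 1 above. For every $h\sqsupseteq g$,
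\[
p(h,y,B)=p(h)\,p(g,y,B)=\sum_{h'\sqsupseteq h}\ \sum_{B'\supseteq B}q(h')\,w(y,B').
\]
The first equality is choice set independence if $p(h)>0$, and both of its sides vanish by marginality if $p(h)=0$. The second is Equation \ref{eq:mobius} applied to each factor. Uniqueness of the M\"obius inverse now gives $q(h,y,B)=q(h)\,w(y,B)$. In Step 1 we may therefore use the same $\pi(\cdot\mid h,B)$ for all $h\sqsupseteq g$, namely a distribution of which $w(\cdot,B)$ is a multiple. Then $\nu_h$ depends only on $\mathbf{x}^\tau$, so the representation produced by Steps 2 and 3 is state independent.
\end{proof}

\end{document}
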